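\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\title{A sum rule for the Dyson game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmona, Cerenzia and Palmer showed that the Nash system of their $N$ player Dyson game, integrated against a $\beta$--ensemble, converges rank by rank to a master equation with a local coupling. We give a short and elementary proof of this theorem under its original hypotheses. It rests on one exact identity for the inverse square cost of a single player. The value of the identity gives the local coupling, and its sign holds the extreme players at the edge of the support. The proof needs no diffusion process, logarithmic Sobolev inequality, edge large deviation principle, or Hilbert transform product rule. A separate elementary argument proves the companion theorem for the Coulomb game in the plane.
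\end{abstract}

\tableofcontents

\section{Introduction}

Among the classical identities for the zeros $t_1<\dots<t_N$ of the $N$th Hermite polynomial (see Ahmed--Bruschi--Calogero--Olshanetsky--Perelomov \cite{abcop}) is the \emph{sum rule}
\begin{equation}\label{hermite}
\sum_{k:k\neq i}\frac{1}{(t_i-t_k)^2}=\frac{2(N-1)-t_i^2}{3}.
\end{equation}
Two things can be read from it. First, a quantity dominated by near neighbors depends only on the location $t_i$, and is a multiple of the squared semicircle density there. Second, the left side is positive, so no zero lies outside the support of that semicircle. Krasikov \cite{krasikov} bounds extreme zeros of the classical polynomials by refining this second observation.

The same inverse square sum is the interaction cost in the \emph{Dyson game} of Carmona--Cerenzia--Palmer \cite{ccp}, whose Nash equilibrium is Dyson Brownian motion. Their main theorem integrates the equation of the $i$th ranked player against a $\beta$--ensemble with convex potential, and finds the limit of each term as $i/N\to q\in[0,1]$. The result is a master equation whose coupling is the squared density at the $q$th quantile. The heart of the matter is the limit of the mean inverse square sum, which Gorin--Shkolnikov \cite{gs} had conjectured at the Gaussian edge.

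The proof in \cite{ccp}, the only one we know, combines integration by parts with four further inputs. A logarithmic Sobolev inequality makes each player concentrate. Large deviation results locate the players, including the extreme ones. A stationarity identity for generalized Dyson Brownian motion is justified by a nonexplosion theorem \cite{gm} and an It\^o--Lyapunov estimate. Finally, the $L^p$ product rule for the Hilbert transform \cite{cl} identifies the limit as a squared density and verifies the master equation.

We remove all four by proving a version of \eqref{hermite} at positive temperature and finite $N$ (Lemma \ref{sumrule}), and reading it in both of the ways above. Up to $o(1)$, it says that the mean inverse square sum of a player $X_i$ is a positive multiple of $\E R(X_i)$, for one explicit function $R$. On the support of the limit law, $R$ is a multiple of the squared density. Off the support, $R$ is strictly negative. Bulk players are located by the law of large numbers alone, and edge players cannot leave the support because the sum is positive. No concentration inequality is then needed. The terms of the Nash system come out of the same integration by parts formula as the sum rule.

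Several ingredients are borrowed. Integration by parts in a ranked coordinate is used in \cite{gs,ccp}, and the partial fraction cancellation and the limiting form of the sum rule are in \cite{ccp}. The formula for the density in terms of $R$ is known from Deift--Kriecherbauer--McLaughlin \cite{dkm} and Pastur--Shcherbina \cite{ps}, and our tail estimate is a variant of one in \cite{bps,ps}. Both take a few lines, and we prove them. What we add is the direct finite $N$ derivation and the use of its sign to locate the random edge.

We also prove the planar companion theorem of \cite{ccp}, in a final section that the result on the line does not need. There we use Melnikov's curvature identity \cite{melnikov} and a one particle form of the isotropic averaging method of Thoma \cite{thoma}; see also Ameur--Romero \cite{ar} for separation estimates by subharmonicity.

\subsection*{Outline}

Section \ref{notation} fixes notation and Section \ref{results} states the results. Section \ref{tools} contains the tail estimate and the integration by parts formula. Section \ref{identities} derives the sum rule and its mean field counterpart, and Section \ref{limit} deduces the main theorem. Section \ref{coulomb} treats the plane.

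\section{Notation}\label{notation}

Fix $\beta,\sigma>0$ and a dimension $d\in\{1,2\}$. For $N\ge2$ we put $n:=N-1$ and $b:=\beta/\sigma^2$. Constants $C$ do not depend on $N$, on the index of a player, or on the configuration. Let $h(x):=x/|x|^2$ and $\cH\nu(x):=\int h(x-y)\,\nu(dy)$, a principal value when $d=1$. For distinct points $\x=(x_1,\dots,x_N)$ of $\R^d$, write
\[
\mu^{N,i}_\x:=\frac1n\sum_{k:k\ne i}\delta_{x_k},\qquad
H_i:=\frac1n\sum_{k:k\ne i}h(x_i-x_k),\qquad
S_i:=\frac1{n^2}\sum_{k:k\ne i}\frac1{|x_i-x_k|^2},
\]
and let $r_i:=\min_{k\ne i}|x_i-x_k|$.

Throughout, $V\in C^2(\R^d)$ has at most polynomial growth and $\nabla^2V\ge c_V>0$. By convexity $\nabla V$ has polynomial growth too. No pointwise upper bound on $\nabla^2V$ is assumed. The \emph{unordered ensemble} has density proportional to
\begin{equation}\label{ensemble}
\rho(\x):=\prod_{k<\ell}|x_k-x_\ell|^{b}\,\exp\Big\{-\frac n{\sigma^2}\sum_{k=1}^NV(x_k)\Big\}.
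\end{equation}
We obtain $\X=(X_1,\dots,X_N)$ by ranking its points: increasingly if $d=1$, and by any measurable linear order, which may depend on $N$, if $d=2$. Functions of $\x$ inside an expectation are evaluated at $\X$.

The theorems are stated in terms of the \emph{equilibrium measure} $\mu=\mu_{\beta,V}$, and we take as given only the standard facts that describe it (see \cite[Section 2]{ps} and \cite{st,chm}). It has compact support $\Sigma$ and a density $m$, and the empirical measure of $\X$ converges weakly to $\mu$ in probability. The same then holds for $\mu_\X^{N,i}$. If $d=2$, then $m$ is bounded. If $d=1$, then $\Sigma$ is an interval $[\gamma^0,\gamma^1]$ and
\begin{equation}\label{EL}
\beta\,\cH\mu(x)=V'(x),\qquad x\in\Sigma.
\end{equation}
In that case $\gamma^q$ denotes the $q$th quantile of $\mu$ for $0<q<1$, and $m$ is the continuous version of the density provided by Lemma \ref{density}.

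\section{Statement and review of main results}\label{results}

The value functions of \cite{ccp} are $v^i(\x):=U(x_i,\mu^{N,i}_\x)$, where
\[
U(x,\nu):=\frac{|x|^2}4-\frac\beta2\int\log|x-y|\,\nu(dy).
\]
Differentiation gives, for $k\neq i$,
\begin{equation}\label{partials}
\nabla_iv^i=\frac{x_i-\beta H_i}2,\qquad
\nabla_kv^i=\frac{\beta}{2n}h(x_i-x_k),\qquad
\Delta_\x v^i=\begin{cases}\frac12+\beta nS_i,&d=1,\\ 1,&d=2.\end{cases}
\end{equation}
The ergodic $N$--Nash system with state costs $F^i$ is
\begin{equation}\label{nash}
-\frac{\sigma^2}{2n}\Delta_\x v^i+\sum_{k:k\ne i}\nabla_kv^k\cdot\nabla_kv^i+\frac12|\nabla_iv^i|^2=F^i-\lambda_N,
\qquad \lambda_N:=\frac\beta4+\frac{d\sigma^2}{4n}.
\end{equation}
The master equation with state cost $F$ is
\begin{equation}\label{master}
\Gamma(x,\nu)+\frac12|\nabla_xU(x,\nu)|^2=F(x,\nu)-\frac\beta4,
\qquad
\Gamma(x,\nu):=\int\partial_\mu U(x,\nu)(y)\cdot\nabla_xU(y,\nu)\,\nu(dy).
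\end{equation}
As in \cite{ccp}, here $\nabla_xU(x,\nu)=\frac12(x-\beta\cH\nu(x))$ and $\partial_\mu U(x,\nu)(y)=\frac\beta2h(x-y)$, and the integral is a principal value when $d=1$.

\subsection*{The Dyson Game}

Let $d=1$. The costs are
\[
F^i(\x):=\frac{x_i^2}8+\frac\beta4\Big(\frac32\beta-2\sigma^2\Big)S_i,
\qquad
F(x,\mu):=\frac{x^2}8+\frac{\pi^2\beta^2}8m(x)^2 .
\]
The next two statements are due to Carmona--Cerenzia--Palmer \cite[Section 3]{ccp}. The second is their main theorem.

\begin{prop}\label{gap}
Suppose $\beta>\sigma^2$, and let $i=i(N)$ be deterministic with $i/N\to q\in[0,1]$. Then
\[
\lim_{N\to\infty}\E S_i=s:=\frac{\pi^2\beta}{3(\beta-\sigma^2)}\,m(\gamma^q)^2 .
\]
\end{prop}

\begin{thm}\label{main}
Under the same hypotheses, put
\[
\kappa:=\frac{\beta\sigma^2s}4=\frac{\pi^2\beta^2\sigma^2}{12(\beta-\sigma^2)}\,m(\gamma^q)^2 .
\]
As $N\to\infty$, the self--interaction, drift--interaction and diffusion terms satisfy
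\begin{enumerate}
\item $\E\big[(\partial_iv^i)^2\big]\to\kappa+|\partial_xU(\gamma^q,\mu)|^2$;
\item $\E\big[\sum_{k:k\ne i}\partial_kv^k\,\partial_kv^i\big]\to\kappa+\Gamma(\gamma^q,\mu)$;
\item $\E\big[-\frac{\sigma^2}{2n}\Delta_\x v^i\big]\to-2\kappa$.
\end{enumerate}
The functions $v^i$ solve \eqref{nash}, and $U$ satisfies \eqref{master} at $(\gamma^q,\mu)$. The expectations of the two sides of \eqref{nash} converge to the corresponding sides of \eqref{master} at this point, each shifted by $-\kappa/2$. Thus the extra local terms cancel, and the limiting equation is the master equation.
\end{thm}

\subsection*{The Coulomb Game}

Let $d=2$. Write $D(\xi,\eta)\in(0,\infty]$ for the diameter of the circle through $0,\xi,\eta$, and set
\[
\cM(x,\nu):=\iint_{w\ne u}\frac{2\,\nu(dw)\,\nu(du)}{D^2(x-w,x-u)} .
\]
For a constant $C_2>0$, the costs are
\[
F^i(\x):=F(x_i,\mu^{N,i}_\x)+C_2S_i,\qquad F(x,\nu):=\frac{|x|^2}8+\frac{\beta^2}8\cM(x,\nu).
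\]
The companion theorem of \cite{ccp} reads as follows.

\begin{thm}\label{plane}
Let $\beta,\sigma>0$, and let $i=i(N)$ be such that $X_i\to\gamma\in\Sigma$ in $L^p$ for all $p\ge1$. Then
\[
\E\,\cM(X_i,\mu^{N,i}_\X)\to\cM(\gamma,\mu),\qquad \E S_i\to0 .
\]
The functions $v^i$ solve \eqref{nash} when $C_2=3\beta^2/8$, and $U$ satisfies \eqref{master} at $(\gamma,\mu)$. For every $C_2>0$, the expectations of the two sides of \eqref{nash} converge to the corresponding sides of \eqref{master} at this point.
\end{thm}

\begin{rem}
The planar proof in \cite{ccp} integrates by parts over the set of ranked configurations. In the plane $\rho$ does not vanish on the boundary of that set, so there are boundary terms to control. Our estimates in Section \ref{coulomb} are symmetric in the players, and the issue does not arise.
\end{rem}

\section{Tails and integration by parts}\label{tools}

In the unordered ensemble, the conditional density of one point given the others $y_1,\dots,y_n$ is
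\begin{equation}\label{conditional}
f(x)=Z^{-1}e^{-nV(x)/\sigma^2}\prod_{k=1}^n|x-y_k|^b .
\end{equation}
Write $r(x):=\min_k|x-y_k|$.

\begin{lem}\label{tail}
There is $K\ge1$, independent of $N$ and of $y_1,\dots,y_n$, such that
\[
f(x)\le\min\{1,r(x)\}^b\,e^{-n|x|}\qquad\text{for }|x|\ge K.
\]
\end{lem}

\begin{proof}
The mean of $\log|t-y|$ over $t$ in the unit ball is at least $\log(1+|y|)-C$. Jensen's inequality on that ball gives $Z\ge e^{-Cn}\prod_k(1+|y_k|)^b$. Since $|x-y|\le\min\{1,|x-y|\}(1+|x|)(1+|y|)$, we get
\[
f(x)\le\min\{1,r(x)\}^b\exp\big\{n\big[C+b\log(1+|x|)-V(x)/\sigma^2\big]\big\}.
\]
The square bracket is below $-|x|$ for large $|x|$, because $V$ grows at least quadratically.
\end{proof}

Enlarge $K$ so that $\Sigma\subset\{|x|<K\}$. \emph{From here to the end of Section \ref{limit}, $d=1$ and $b>1$.} Define the positive continuous function
\[
\Phi(x,y):=\frac{V'(x)-V'(y)}{x-y},\qquad\Phi(x,x):=V''(x),
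\]
and let $M:=\max_k|X_k|$. For every $p\ge0$,
\begin{equation}\label{cutoff}
\E\Big[\Big(M^p+\max_{k,\ell}\Phi(X_k,X_\ell)\Big)\one_{M>K}\Big]\longrightarrow0 .
\end{equation}
To see this, increase $p$ so that $|V'(x)|\le C(1+|x|)^p$. The random variable is then at most
\[
C\sum_{k:|X_k|>K}\Big(\frac{|X_k|^p}{\min\{1,r_k\}}+V''(X_k)\Big).
\]
This sum does not depend on the labeling, so by Lemma \ref{tail} its mean is at most
\[
CNe^{-(n-1)K}\int_\R\big(|x|^p+V''(x)\big)e^{-|x|}\,dx .
\]
The integral is finite because $V'$ has polynomial growth, and \eqref{cutoff} follows.

The force on the $k$th player is
\[
A_k:=\beta H_k-V'(x_k)=\frac{\sigma^2}n\,\partial_k\log\rho .
\]
We also put $g(x):=x-V'(x)$, so that $2\partial_kv^k=g(x_k)-A_k$.

\begin{lem}\label{ibp}
Let $\phi$ be one of $A_k$, $g(x_k)$, $(x_i-x_k)^{-1}$ with $i\ne k$, or $(z-x_k)^{-1}$ with $z\in\mathbb C\setminus\R$. Then
\[
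\E[A_k\phi]=-\frac{\sigma^2}n\,\E[\partial_k\phi].
\]
\end{lem}

\begin{proof}
Integrate $\partial_k(\phi\rho)$ over $\{x_1<\dots<x_N\}$, first in $x_k$. There are no boundary terms: $\phi\rho$ decays at infinity, and it is $O(t^{b-1})$ as a gap $t$ closes. Both $\phi\,\partial_k\rho$ and $\rho\,\partial_k\phi$ are integrable. Indeed, each of their terms contains at most one gap to a negative power, that power is $b-2>-1$, and polynomials and $V''$ are integrable against Gaussian weights.
\end{proof}

\section{The sum rule and its mean field counterpart}\label{identities}

Fix $i$ and write
\[
a_k:=\frac1{x_i-x_k},\qquad B_i:=\frac1n\sum_{k:k\ne i}a_kA_k,\qquad Q_i:=\frac1n\sum_{k:k\ne i}\Phi(x_i,x_k).
\]

\begin{lem}[Sum rule]\label{sumrule}
For all $N\geq 2$ and $1\le i\le N$,
\begin{equation}\label{rule}
3\beta(\beta-\sigma^2)\,\E S_i=\E\Big[2\beta Q_i-V'(X_i)^2+\frac{\sigma^2}nV''(X_i)\Big].
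\end{equation}
\end{lem}

\begin{proof}
Since $a_k-a_\ell=(x_k-x_\ell)a_ka_\ell$, symmetrizing in $k,\ell\neq i$ gives
\[
\frac1n\sum_{k:k\ne i}a_kH_k=-S_i+\frac1{2n^2}\sum_{\substack{k,\ell\ne i\\k\ne\ell}}a_ka_\ell=\frac{H_i^2-3S_i}2 .
\]
Also $\frac1n\sum_{k\ne i}a_kV'(x_k)=V'(x_i)H_i-Q_i$. Hence $H_i$ drops out of the combination
\begin{equation}\label{algebra}
A_i^2-2\beta B_i=3\beta^2S_i+V'(x_i)^2-2\beta Q_i .
\end{equation}
Now $\partial_iA_i=-\beta nS_i-V''(x_i)$ and $\partial_ka_k=a_k^2$, so Lemma \ref{ibp} gives
\begin{equation}\label{moments}
\E A_i^2=\beta\sigma^2\,\E S_i+\frac{\sigma^2}n\,\E V''(X_i),\qquad \E B_i=-\sigma^2\,\E S_i .
\end{equation}
Take expectations in \eqref{algebra}.
\end{proof}

\begin{rem}
For $V(x)=x^2/2$ the rule is $3\beta(\beta-\sigma^2)\E S_i=2\beta+\sigma^2/n-\E X_i^2$. Setting $\sigma=0$ and $X_i=\sqrt{\beta/n}\,t_i$ formally returns \eqref{hermite}. Positivity alone gives $\E X_i^2\le2\beta+\sigma^2/n$, and $\pm\sqrt{2\beta}$ are exactly the edges of $\mu$.
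\end{rem}

The mean field counterpart of the right side of \eqref{rule} is
\[
R(x):=2\beta Q(x)-V'(x)^2,\qquad Q(x):=\int\Phi(x,y)\,\mu(dy).
\]
Both $Q$ and $R$ are continuous and of polynomial growth. Write $R_+:=\max\{R,0\}$.

\begin{lem}\label{density}
The density of $\mu$ is $m=\sqrt{R_+}/(\pi\beta)$. Moreover,
\[
R=\pi^2\beta^2m^2\ \text{ on }\Sigma,\qquad R\le-c_V^2\dist(\cdot,\Sigma)^2\ \text{ off }\Sigma.
\]
\end{lem}

\begin{proof}
Let $G(z):=\int(z-y)^{-1}\mu(dy)$. Apply Lemma \ref{ibp} with $\phi=(z-x_k)^{-1}$ and average over $k$, using
\[
\sum_k\frac{H_k}{z-x_k}=\frac1{2n}\sum_{k\ne\ell}\frac1{(z-x_k)(z-x_\ell)} .
\]
The right side in Lemma \ref{ibp} is $O(1/n)$. By weak convergence and \eqref{cutoff}, the limit is the usual loop equation
\[
\frac\beta2G(z)^2=\int\frac{V'(y)}{z-y}\,\mu(dy).
\]
Complete the square at $z=x+\mathrm i\epsilon$ and let $\epsilon\downarrow0$:
\begin{equation}\label{square}
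\big(\beta G(z)-V'(x)\big)^2=V'(x)^2-2\beta\int\frac{x-y}{z-y}\,\Phi(x,y)\,\mu(dy)\longrightarrow-R(x).
\end{equation}
The convergence holds for every $x$, and is bounded on compact sets. Since $2(\operatorname{Im}w)^2=|w^2|-\operatorname{Re}(w^2)$, it follows that $\beta|\operatorname{Im}G(z)|\to\sqrt{R_+(x)}$. Stieltjes inversion gives the formula for $m$.

Thus $\Sigma$ is the closure of $\{R>0\}$. So $R\ge0$ on $\Sigma$, and $R$ vanishes at its endpoints. Off $\Sigma$, \eqref{square} says that $R=-(\beta G-V')^2$. There the real function $\beta G-V'$ has derivative at most $-c_V$, and it tends to $0$ at the endpoints of $\Sigma$. Therefore $|\beta G-V'|\ge c_V\dist(\cdot,\Sigma)$.
\end{proof}

\section{Passing from the $N$--Nash system to the master equation}\label{limit}

Write $\gamma:=\gamma^q$.

\begin{proof}[Proof of Proposition \ref{gap}]
We first note that
\begin{equation}\label{replace}
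\E|Q_i-Q(X_i)|\to0,\qquad n^{-1}\E V''(X_i)\to0 .
\end{equation}
The event $\{M>K\}$ contributes $o(1)$ by \eqref{cutoff}. On $\{M\le K\}$, $V''(X_i)$ is bounded and the functions $\Phi(x,\cdot)$, $|x|\le K$, are uniformly bounded and equicontinuous on $[-K,K]$. Weak convergence of $\mu^{N,i}_\X$ is therefore uniform over these functions, which gives \eqref{replace}. The sum rule becomes
\begin{equation}\label{key}
0\le3\beta(\beta-\sigma^2)\,\E S_i=\E R(X_i)+o(1).
\end{equation}

Next we show that $X_i\to\gamma$ in probability. For $0<q<1$ this follows from convergence of the empirical measure, since the distribution function of $\mu$ is strictly increasing on $\Sigma$. For $q=1$ the same reasoning gives $\mathbb P(X_i\le\gamma-\epsilon)\to0$ for every $\epsilon>0$. The function $R_+$ is bounded and continuous, and it vanishes on $[\gamma,\infty)$, so $\E R_+(X_i)\to0$. By Lemma \ref{density} and the inequality in \eqref{key},
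\[
c_V^2\,\E\dist(X_i,\Sigma)^2\le\E R_+(X_i)-\E R(X_i)\le o(1).
\]
Hence $\mathbb P(X_i\ge\gamma+\epsilon)\to0$ as well. The case $q=0$ is symmetric.

Together with \eqref{cutoff}, this gives
\begin{equation}\label{location}
\E\psi(X_i)\to\psi(\gamma)\quad\text{for every continuous $\psi$ of polynomial growth.}
\end{equation}
Taking $\psi=R$ in \eqref{key}, we obtain $3\beta(\beta-\sigma^2)\E S_i\to R(\gamma)=\pi^2\beta^2m(\gamma)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{moments}, \eqref{replace}, Proposition \ref{gap}, and Lemma \ref{ibp} with $\phi=g(x_i)$,
\begin{equation}\label{three}
\E A_i^2\to4\kappa,\qquad-\beta\,\E B_i\to4\kappa,\qquad\E[g(X_i)A_i]\to0 .
\end{equation}
By \eqref{EL}, $\partial_xU(\cdot,\mu)=g/2$ on $\Sigma$. Item 1 now follows from $4(\partial_iv^i)^2=(g(x_i)-A_i)^2$ and \eqref{location}. Item 3 follows from \eqref{partials} and Proposition \ref{gap}.

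For item 2, integrate the identity
\[
\frac{g(y)}{x-y}=\frac{g(x)}{x-y}-1+\Phi(x,y)
\]
in $y$, once against $\mu^{N,i}_\x$ with $x=x_i$ and once against $\mu$ with $x=\gamma$. Using $\beta H_i=V'(x_i)+A_i$ in the first case and \eqref{EL} in the second, we find
\begin{align}
4\sum_{k:k\ne i}\partial_kv^k\,\partial_kv^i&=g(x_i)V'(x_i)-\beta+\beta Q_i+g(x_i)A_i-\beta B_i,\label{driftN}\\
4\,\Gamma(\gamma,\mu)&=g(\gamma)V'(\gamma)-\beta+\beta Q(\gamma).\label{driftinf}
\end{align}
By \eqref{replace}, \eqref{location} and \eqref{three}, the mean of \eqref{driftN} tends to \eqref{driftinf} plus $4\kappa$. This is item 2.

It remains to compare the two equations. The purely algebraic identity \eqref{algebra}, applied to the potential $x^2/2$, says that
\[
\sum_{k:k\ne i}\partial_kv^k\,\partial_kv^i+\frac12(\partial_iv^i)^2=\frac{x_i^2}8+\frac{3\beta^2}8S_i-\frac\beta4 .
\]
Adding the diffusion term from \eqref{partials} gives \eqref{nash}. Since $g^2+2gV'=x^2-V'^2$, formula \eqref{driftinf} and Lemma \ref{density} give
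\[
\Gamma(\gamma,\mu)+\frac{g(\gamma)^2}8=\frac{\gamma^2}8+\frac{R(\gamma)}8-\frac\beta4=F(\gamma,\mu)-\frac\beta4,
\]
which is \eqref{master}. On the left of \eqref{nash}, the extra terms in items 1--3 add up to $\kappa/2+\kappa-2\kappa=-\kappa/2$. On the right, $\lambda_N\to\beta/4$ and
\[
\E F^i\to\frac{\gamma^2}8+\frac38\beta(\beta-\sigma^2)s-\frac18\beta\sigma^2s=F(\gamma,\mu)-\frac\kappa2 .\qedhere
\]
\end{proof}

\section{The Coulomb Game}\label{coulomb}

Now $d=2$ and $b>0$. The argument rests on one separation estimate, which involves all the players at once. Stronger estimates of this kind are proved by Thoma \cite{thoma}.

\begin{lem}\label{separation}
Fix $2<p<2+b$ and let $T:=\frac1N\sum_k(\sqrt N\,r_k)^{-p}$. Then $\sup_N\E T<\infty$.
\end{lem}

\begin{proof}
Put $\epsilon:=N^{-1/2}$. Since $T$ is symmetric, it suffices to show that $\int r^{-p}f\le C\epsilon^{-p}$ for the conditional density \eqref{conditional}. The region $|x|>K$ contributes at most $C$, by Lemma \ref{tail} and the bound
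\[
r(x)^{-p}\min\{1,r(x)\}^b\le1+\sum_k|x-y_k|^{b-p}\one_{|x-y_k|<1}.
\]

For $|x|\le K$, average $\log f$ over the annulus $8\epsilon\le|w-x|\le9\epsilon$. The mean of $\log|w-y_k|$ is at least $\log\max\{8\epsilon,|x-y_k|\}$, and the mean of $nV(w)$ is at most $nV(x)+C$. Jensen's inequality gives
\[
f(x)\le C\,\Pi(x)\,\epsilon^{-2}\int_{|w-x|\le9\epsilon}f(w)\,dw,\qquad
\Pi(x):=\prod_k\min\Big\{1,\frac{|x-y_k|}{8\epsilon}\Big\}^b .
\]
Tile the plane by squares $E$ of side $\epsilon$. Let $E^*$ be the $9\epsilon$--neighborhood of $E$, and let $L$ count the points $y_k$ within distance $\epsilon$ of $E$. Each of these points contributes a factor at most $2^{-b}$ to $\Pi$ on $E$. If $x\in E$ and $r(x)<\epsilon$, then one of them, $y_k$, is nearest to $x$, and
\[
r(x)^{-p}\Pi(x)\le2^{-b(L-1)}\epsilon^{-b}|x-y_k|^{b-p}.
\]
Otherwise $r(x)^{-p}\Pi(x)\le\epsilon^{-p}$. Since $b-p>-2$, we conclude that
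\[
\int_{E\cap\{|x|\le K\}}r^{-p}f\le C\big(1+L2^{-bL}\big)\epsilon^{-p}\int_{E^*}f .
\]
The factor $L2^{-bL}$ is bounded and the sets $E^*$ have bounded overlap, so we may sum over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
For $0<\delta\le1$ let
\[
P_\delta:=\frac1n\sum_{k:k\ne i}\frac{\one_{|X_i-X_k|<\delta}}{|X_i-X_k|}.
\]
The discs $\mathbb D_k$ with center $X_k$ and radius $r_k/2$ are disjoint. Hence $\psi:=\sum_k(Nr_k^2)^{-1}\one_{\mathbb D_k}$ satisfies $\int\psi^t=\pi T/4$, where $t:=1+p/2>2$. For $k\ne i$ and $w\in\mathbb D_k$ we have $|X_i-w|\le\frac32|X_i-X_k|$. H\"older's inequality then gives
\[
P_\delta\le C\int_{|w-X_i|<2\delta}\frac{\psi(w)}{|X_i-w|}\,dw\le CT^{1/t}\delta^\theta,\qquad\theta:=1-\frac2t>0 .
\]
By Lemma \ref{separation}, $\E P_\delta^2\le C\delta^{2\theta}$. Since $S_i\le P_\delta^2+1/(n\delta^2)$, it follows that $\E S_i\to0$.

Next, a chord is no longer than a diameter, so $D^{-2}(\xi,\eta)\le1/(|\xi||\eta|)$. Multiply this kernel by $\chi(|\xi|)\chi(|\eta|)$, where $\chi:[0,\infty)\to[0,1]$ is continuous, vanishes near $0$, and equals $1$ on $[\delta,\infty)$. This changes $\cM(X_i,\mu^{N,i}_\X)$ by at most $4P_\delta(P_1+1)$, which has mean $O(\delta^\theta)$. It changes $\cM(\gamma,\mu)$ by $O(\delta)$, because $m$ is bounded. The truncated kernel is bounded, and it is continuous off the null set $\{\xi=\eta\}$. Its empirical integral therefore converges in mean to its integral for $(\gamma,\mu)$, since $X_i\to\gamma$ and $\mu^{N,i}_\X\to\mu$ in probability. Letting $\delta\downarrow0$ proves $\E\cM(X_i,\mu^{N,i}_\X)\to\cM(\gamma,\mu)$.

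Finally, distinct points $x,w,u$ satisfy Melnikov's identity \cite{melnikov},
\[
h(x-w)\cdot h(x-u)+h(w-x)\cdot h(w-u)+h(u-x)\cdot h(u-w)=\frac2{D^2(x-w,x-u)} .
\]
(By the law of cosines and Heron's formula, each side is $8$ times the squared area of the triangle divided by the squared product of its sides.) Integrate it over $w\ne u$ against $\mu^{N,i}_\x$ and against $\mu$:
\begin{align*}
|H_i|^2-\frac2n\sum_{k:k\ne i}h(x_i-x_k)\cdot H_k&=\cM(x_i,\mu^{N,i}_\x)+3S_i,\\
|\cH\mu(x)|^2-2\int h(x-w)\cdot\cH\mu(w)\,\mu(dw)&=\cM(x,\mu).
\end{align*}
The second line converges absolutely because $m$ is bounded with compact support. Now expand the left sides of \eqref{nash} and \eqref{master}, using \eqref{partials} and $\xi\cdot h(\xi)=1$. They equal
\[
F(x_i,\mu^{N,i}_\x)+\frac{3\beta^2}8S_i-\lambda_N\qquad\text{and}\qquad F(x,\mu)-\frac\beta4,
\]
respectively. The remaining claims follow from the two limits just proved and $\E|X_i|^2\to|\gamma|^2$.
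\end{proof}

\end{document}
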